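\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\CG{\mathcal G}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Surgeries of double twist knots and links]{The L-space conjecture for surgeries of double twist knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rational homology sphere obtained by Dehn surgery on a double twist knot or link $C(k,l)$ has left orderable fundamental group if and only if it is not an L-space, if and only if it has a co-orientable taut foliation. For the two-component links the two slopes are arbitrary. This also completes the classification of the rational homology sphere surgeries on two-bridge links which have taut foliations.
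\end{abstract}

\maketitle

\section{Introduction}

The L-space conjecture \cite{BGW, Ju} predicts that three properties of an irreducible rational homology 3-sphere are equivalent: it is not an L-space, its fundamental group is left orderable, and it has a co-orientable taut foliation. (The trivial group is not counted as left orderable.) The conjecture holds for graph manifolds \cite{BC, HRRW}.

Let $C(k,l)$ be the double twist knot or link with continued fraction $k+1/l$, as in \cite{Tr2}. It is a knot when $kl$ is even and has two components when $kl$ is odd. Its mirror image is $C(l,k)=C(-k,-l)$. For the knots, representations into $\widetilde{\mathrm{SL}_2(\BR)}$ give intervals of left orderable slopes. For positive $m$ and $n$, Tran \cite{Tr2} obtained $(-\infty,1)$ for $C(2m,-2n)$, $(-\infty,2n-1)$ for $C(2m+1,2n)$, and $(3-2n,\infty)$ for $C(2m+1,-2n)$ with $n\ge2$. For the last family, Khoi, Teragaito and Tran \cite{KTT} added $(-4n,4m)$. See also \cite{HT, Tr1, Ga}. By a different method, Zung \cite{Zu} proved that every rational slope of the figure eight knot is left orderable.

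For the links, Santoro \cite{Sa} found left orderable surgeries on the Whitehead link. Santoro and Zhou \cite{SZ} showed that the double twist links are the only two-bridge links with non-trivial L-space surgeries, and they determined these surgeries. When $kl>0$, the L-space region is bounded by infinite staircases. When $kl<0$ they also showed that all other surgeries have taut foliations. The corresponding statement for $kl>0$ is a case of \cite[Conjecture 4.5]{LN}, and an example is treated in \cite{MZ}.

In this paper we settle all cases.

\begin{thm}\label{main}
Let $Z$ be a rational homology sphere obtained by Dehn surgery on a double twist knot or link $C(k,l)$. The following are equivalent.
\begin{enumerate}
\item $Z$ is not an L-space.
\item $\pi_1(Z)$ is left orderable.
\item $Z$ has a co-orientable taut foliation.
\end{enumerate}
Moreover, every rational number is a left orderable slope of every hyperbolic double twist knot.
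\end{thm}

The resulting slopes for the links are listed in Theorem \ref{SZ}. By \cite[Theorem 1.1]{SZ}, every non-trivial surgery on any other two-component two-bridge link has a co-orientable taut foliation. Hence we obtain the following.

\begin{cor}
A rational homology sphere obtained by Dehn surgery on a two-component two-bridge link has a co-orientable taut foliation if and only if it is not an L-space.
\end{cor}

We do not prove left orderability for those other two-bridge links.

The proof uses two constructions. The first starts from an action on $\BR$ for one filling and changes the filling slope to the right of a fixed point, by solving the relations from left to right. It yields a homomorphism to the group of germs at $+\infty$. The second orders a set built from the leaf space of a pseudo-Anosov flow. It is a variant of the recalibration of Boyer, Gordon and Hu \cite{BGH}, and is related to the orders on trees in \cite{DS}. We work on the line instead of the circle, so that no coprimality condition is needed.

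Sections 2 and 3 contain these two constructions, and Section 4 contains the proof of Theorem \ref{main}.

\section{Solving the surgery relations near infinity}

All homeomorphisms preserve orientation. Let $\CG$ be the group of germs at $+\infty$ of homeomorphisms of $\BR$. It is left orderable, by an observation of Navas; see \cite{Ma}. For commuting elements $x,y$ of a group and a reduced fraction $p/q$, we write $y=x^{p/q}$ if $y^q=x^p$. Equivalently, $x=z^q$ and $y=z^p$ for some $z$.

A homeomorphism $F$ of an interval is conjugate to a translation on each component of the complement of its fixed set. It therefore has roots of all orders, and so does a one-sided germ at a fixed point. On each component a root is determined by its germ at the left end, since it commutes with $F$. We choose roots so that this germ depends only on the germ of $F$ there.

On a four-punctured sphere separating the two twist regions of $C(k,l)$, choose meridians $a,b,c,d$ with $abcd=1$, and put $X=ab$, $Y=bc$. The group of $C(k,l)$ is obtained by adding
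\begin{equation}\label{pres}
\begin{array}{lll}
c=X^mb^{-1}X^{-m}, & d=X^ma^{-1}X^{-m} & \text{if } k=2m,\\
c=X^ma^{-1}X^{-m}, & d=X^{m+1}b^{-1}X^{-m-1} & \text{if } k=2m+1,\\
a=Y^nb^{-1}Y^{-n}, & d=Y^nc^{-1}Y^{-n} & \text{if } l=2n,\\
a=Y^{n+1}c^{-1}Y^{-n-1}, & d=Y^nb^{-1}Y^{-n} & \text{if } l=2n+1.
\end{array}
\end{equation}
The two relations in each row are equivalent. Longitudes are obtained by composing these conjugations along a component.

\subsection{Knots}
Let $l=2n$, and put $B=b^{-1}$, $V=Y^n$ and $U=X^m$. Then $VB=XBV$. A longitude commuting with $b$ is $\ell=U^{-1}V^{-1}UV$ for even $k$, and $\ell=X^{-1}U^{-1}VUV$ for odd $k$. The symbols $a,b,w,p$ of \cite{Tr2} are our $b,a^{-1},Y,-n$, and $\ell$ is the element $(w^p(w^p)^*)^{-1}$ there. So $r$-surgery imposes $\ell=b^\rho$, where $\rho=-r$ for even $k$ and $\rho=4n-r$ for odd $k$.

For any pair $(B,V)$ with $VB=XBV$, define $(B,V)^\sharp=(B^\sharp,V^\sharp)$ by
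$$
(B^\sharp,V^\sharp)=\begin{cases}(\gamma B\gamma^{-1},\gamma V\gamma^{-1}),\quad \gamma=U,&k \text{ even},\\
(\gamma B^{-1}\gamma^{-1},\gamma V^{-1}\gamma^{-1}),\quad \gamma=UVB=UXBV,&k\text{ odd}.\end{cases}
$$
This pair also has commutator $X$. For odd $k$ we have $B^\sharp=UB^{-1}X^{-1}U^{-1}$ and $V^\sharp=UXV^{-1}U^{-1}$. The relation for $c$ in \eqref{pres} and the surgery relation become
\begin{equation}\label{knotrel}
(BY,\,V)=(B,\,VB^\rho)^\sharp,\qquad V=Y^n.
\end{equation}

\begin{lemma}\label{knots}
Let $k\ge3$ and $n\neq0$. If $k=3$, assume that $n>0$ or $\rho\ge0$. Then the fundamental group of $r$-surgery on $C(k,2n)$ has a non-trivial homomorphism to $\CG$.
\end{lemma}

\begin{proof}
Put $\kappa=2$ if $k$ is even, $\kappa=3$ if $k\ge5$ is odd, and $\kappa=1$ if $k=3$.

\emph{An untwisted solution.} Choose two hyperbolic elements of $\mathrm{SL}_2(\BR)$ with crossing axes whose commutator has trace $2\cos(\pi\kappa/k)$. Let $B_0,V_0$ be their lifts with fixed points to the universal cover $\BR$ of $\BR\mathrm P^1=\BR/\BZ$. After reversing $\BR$ if necessary, $X=V_0B_0V_0^{-1}B_0^{-1}$ is elliptic with translation number $\kappa/k$.

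We claim that $(B_0,V_0)^\sharp=(B_0,V_0)$. For even $k$, $U$ is central. For odd $k$, let $F$ be $V_0$ or $B_0^{-1}$. Since $F$ is conjugate to $FX^{-1}$, the function $j\mapsto\tr(FX^j)$ is a multiple of $\cos((j+\frac12)\pi\kappa/k)$. Hence $\tr(FU)=0$, and $(FU)^2=1=X^k$ in $\mathrm{PSL}_2(\BR)$. This is the claim in $\mathrm{PSL}_2(\BR)$, and it lifts because $B_0^\sharp$ and $V_0^\sharp$ have fixed points. In both cases $\gamma^2$ is conjugate to $X^k$, so $\gamma$ has translation number $\kappa/2$.

\emph{Frames.} From now on $X$ and $U$ are fixed, and a \emph{pair} means homeomorphisms $B,V$ of $\BR$ with $VB=XBV$. Thus $VB>BV$ pointwise, and $B,V$ have no common fixed point. A \emph{frame} is an increasing sequence $(x_i)_{i\in\BZ}$ such that
\begin{itemize}
\item $x_i$ is fixed by $B$ for even $i$ and by $V$ for odd $i$, and
\item the other map moves $x_i$ to the right for $i\equiv0,3$ and to the left for $i\equiv1,2 \pmod 4$.
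\end{itemize}
Between two points $x_{i-1}<x_{i+1}$ with these properties there is always a suitable $x_i$. To see this, suppose they are fixed by $B$. Shrink the interval to consecutive fixed points $x<x'$ of $B$ with the same properties. Then $V$ has a fixed point in $(x,x')$. If $Vx>x$, then $y=Vx\in(x,x')$ and $y=VBx>By$. If $Vx<x$, then $y=V^{-1}x\in(x,x')$ and $VBy>BVy=Vy$, so $By>y$. Thus $B$ moves $(x,x')$ in the required direction. The case of two fixed points of $V$ is the same, with $y=Bx$ or $B^{-1}x$.

The fixed points of $B_0$ and $V_0$ form a frame. In general we give $(B,V)^\sharp$ the frame whose point of index $i+2\kappa$ is $\gamma x_i$. Then $\sharp$ fixes the framed pair $(B_0,V_0)$.

\emph{Twists.} Let $F$ be one map of a framed pair, $G$ the other, and $s\in\BQ$. Let $\tilde F$ equal $F^s$ on the components of $\BR\setminus\mathrm{Fix}(F)$ contained in $(0,\infty)$, and the identity elsewhere. The \emph{twist by $F^s$} replaces $G$ by $G\tilde F$, which preserves the commutator. We keep the frame points fixed by $F$, and replace each other $x_i$ by the least suitable point of $(x_{i-1},x_{i+1})$. Call the twists by $B^s$ with $s\ge0$ and by $V^s$ with $s\le0$ \emph{good}.

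Say that two framed pairs \emph{agree up to $i$} if their frames coincide for indices $\le i$ and their maps coincide on $(-\infty,x_i]$. Suppose this holds. Then:
\begin{enumerate}
\item[(a)] after $\sharp$ they agree up to $i+2\kappa$;
\item[(b)] after a twist they agree up to $i-1$;
\item[(c)] after a good twist they agree up to $i$.
\end{enumerate}
For even $k$, (a) is clear. For odd $k$, one of the two formulas for $\gamma$ shows that $\gamma$ is determined on $(-\infty,x_i]$, and we have $B^\sharp\gamma=UV$ and $V^\sharp\gamma=UXB$. A twist by $F^s$ preserves agreement up to any frame point fixed by $F$, which gives (b).

For (c) we may assume that $G$ fixes $x_i$. Put $y=\min(x_i,\tilde F^{-1}x_i)$. By our choice of roots, the two maps $G\tilde F$ coincide on $(-\infty,y]$. So it suffices to find a suitable new point in $(x_{i-1},y]$. Let $x$ be the last fixed point of $F$ before $x_i$. If $G$ moves $x_{i-1}$ and $x$ in opposite directions, there is a suitable point between them. Otherwise, since the twist is good, $G\tilde F$ either fixes $y$ or moves $x$ and $y$ in opposite directions. It therefore has a fixed point in $(x,y]$, which $F$ moves in the same direction as $x_i$. This proves (c).

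\emph{Iteration.} Let $\Phi$ be the twist by $B^\rho$, followed by $\sharp$, followed by the twist by $V^{-1/n}$. Let $P_j=\Phi^j(B_0,V_0)$. The pairs $P_0$ and $P_1$ agree up to some index. Either $\kappa\ge2$ or one of the two twists is good, so $\Phi$ increases the index of agreement. Hence the frames of the $P_j$ stabilize to a sequence $(x_i)$, and the maps stabilize on each $(-\infty,x_i]$.

A twist leaves the $i$th frame point to the right of the old $x_{i-1}$, and $\gamma x_i>Ux_{i-1}$. So the limit frame satisfies $x_{i+2\kappa}>Ux_{i-3}$ and is unbounded above. The limit is therefore a pair fixed by $\Phi$. Its germs satisfy \eqref{knotrel}, and the germ of $X$ is non-trivial.
\end{proof}

\subsection{Links}
Let $k=2m+1$ and $l=2n+1$, with $m\ge1$ and $n\ne0,-1$. Let $K_1,K_2$ be the components with meridians $a,b$. They have longitudes
$$\alpha=aY^{n+1}X^m,\qquad \beta=Y^{-n}X^{m+1}b^{-1},$$
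both with framing $m-n$. We choose the mirror image so that $(r_1,r_2)$-surgery imposes
$$\alpha=a^{s_1},\qquad\beta=b^{s_2},\qquad\text{where } s_i=m-n-r_i .$$
Let $\Gamma(s_1,s_2)$ be the resulting group. Write $s_i=p_i/q_i$ in lowest terms with $q_i>0$. Put $f=X$, and let $g$ be the core of the second filling, so that $b=g^{q_2}$ and $\beta=g^{p_2}$. Define
$$A=fb^{-1},\quad A'=f^{m+1}\beta^{-1}f^m,\quad E=b^{-1}\beta f^{-m},\quad E'=\beta f^{-m-1}b .$$
Since $Y=bf^mbf^{-m-1}$, these elements are $a$, $\alpha$, $b^{-1}Y^{-n-1}b$ and $b^{-1}Y^{-n}b$. It follows that $\Gamma(s_1,s_2)$ is generated by $f,g$ with relations
\begin{gather}
bf^m\beta^{-1}f^{m+1}=f^{m+1}\beta^{-1}f^mb,\label{oct}\\
A^{p_1}=A'^{\,q_1},\qquad E^n=E'^{\,n+1}.\label{cusp}
\end{gather}
Here \eqref{oct} is equivalent to $[A,A']=1$, and also to $[E,E']=1$. (To recover \eqref{pres}, put $Y=bE^{-1}E'b^{-1}$.)

\begin{lemma}\label{extend}
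Let $s_2\ge1$. Suppose that homeomorphisms $f,g$ of $\BR$ satisfy \eqref{oct} and one of the following.
\begin{enumerate}
\item $E$ has no fixed point, $E^n=E'^{\,n+1}$, and $A,A'$ have a common fixed point.
\item $A$ has no fixed point, $A^{p_1}=A'^{\,q_1}$, and $E,E'$ have a common fixed point.
\end{enumerate}
Then $\Gamma(s_1,s_2)$ has a non-trivial homomorphism to $\CG$.
\end{lemma}

\begin{proof}
If \eqref{oct} holds at $u\in\BR$, its two sides trace an octagon with $v_0=u$:
$$v_0\xrightarrow{f^{m+1}}v_1\xleftarrow{\ \beta\ }v_2\xrightarrow{f^m}v_3\xrightarrow{\ b\ }v_4\xleftarrow{f^{m+1}}v_5\xrightarrow{\ \beta\ }v_6\xleftarrow{f^m}v_7\xleftarrow{\ b\ }v_0 .$$
Each side is a monotone sequence of \emph{steps} $(x,fx)$ or $(x,gx)$. Let $T(u)$ and $T'(u)$ be the highest and lowest vertices. We have
$$Av_7=fv_0,\qquad A'v_7=v_4,\qquad Ev_3=b^{-1}v_1,\qquad E'v_3=v_6,$$
and these values are computed from steps of the octagon. Below, $(F,F',v)$ stands for either $(A,A',v_7)$ or $(E,E',v_3)$. Relation \eqref{oct} holds at $u$ if and only if $FF'$ and $F'F$ agree at $v(u)$.

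Choose $t_0$ so that $v(t_0)$ is the given common fixed point. A \emph{solution up to} $t\ge t_0$ consists of the steps of two homeomorphisms $f,g$ with both ends at most $T(t)$, subject to the following.
\begin{enumerate}
\item[(a)] Up to $T(t_0)$ they are the given steps, and \eqref{oct} holds at all $u\le t$.
\item[(b)] If $t_0\le u<t$ and $F$ fixes $v(u)$, then so does $F'$, and their relation in \eqref{cusp} holds on a right neighborhood of $v(u)$.
\item[(c)] $T-T'$ is constant on $[t_0,t]$.
\end{enumerate}
The constant in (c) is positive, since $A$ or $E$ has no fixed point. We will show that every solution extends beyond $t$. Complete $f$ and $g$ arbitrarily to homeomorphisms of $\BR$.

\emph{Claim. If $F$ fixes $v=v(t)$ then so does $F'$. Moreover, $E$ and $E'$ move $v_3(t)$ in the same direction.}

This holds by hypothesis if $t=t_0$, and by (b) if fixed points of $F$ accumulate at $v$ from the left. Otherwise let $x\ge-\infty$ be the last fixed point of $F$ before $v$. Then $F'$ fixes $x$, the relation \eqref{cusp} holds just to the right of $x$, and $F,F'$ commute at all points of $(x,v]$. If $Fv=v$, then $F'$ carries the first fixed point of $F$ after $x$ to the first such point, so $F'v=v$. If $Fv\neq v$, a power of $F$ brings $v$ close to $x$ without changing the direction in which $F'$ moves it. There $E$ and $E'$ move points in the same direction, because $n(n+1)>0$. This proves the claim.

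Put $T=T(t)$. Each of $f,g$ has one \emph{top step}, whose higher end is $T$. We are free to choose the right germs of these two steps. The right germs of all other steps of the octagon are already determined. There are three cases.

\emph{Case 1: $Av_7=v_7$.} By the claim, $fv_0=v_7=v_4$, and so $v_0=v_3$, $v_1=v_6$ and $v_2=v_5$. Thus $v_1=f^{2m+1}v_2$, and $v_0,v_7$ lie strictly between $v_1$ and $v_2$. The right germ of $A$ at $v_7$ involves no top step. Write it as $h^{q_1}$. The word $A'$, read from $v_7$, uses the top step of $f$ exactly once. Choose the germ of that step so that $A'=h^{p_1}$. Then $A,A'$ commute near $v_7$, so \eqref{oct} holds slightly beyond $t$. Condition (b) persists, since $Ev_3\ne v_3$.

\emph{Case 2: $Ev_3=v_3$.} By the claim, $v_1=v_4$ and $v_3=v_6$, and so $v_0=v_5$ and $v_2=v_7$. Thus $v_1=b\beta v_0$, and $v_2=bv_0$ and $v_3=\beta v_0$ lie strictly between $v_0$ and $v_1$. The right germ of $E=g^{p_2-q_2}f^{-m}$ at $v_3$ involves no top step. Write it as $h^{n+1}$. The word $E'$ uses the top step of $f$ exactly once, and we arrange $E'=h^n$. We conclude as in Case 1.

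\emph{Case 3: neither equality holds.} Then (b) is vacuous near $t$. We have $v_1\ne v_6$ and $v_1\ne v_4$, and hence $v_2\ne v_5$ and $v_0\ne v_5$. We show that one of the top steps occurs in only one side. Then \eqref{oct} prescribes the germ of that side, and we realize it by choosing the germ of the step, taking a root if the step fixes $T$.

By (c), $f$ and $g$ do not both fix $T$. If $fT>T$, a vertex equal to $T$ is the head of its $f$-side; if $fT<T$ it is the tail; and if $fT=T$ both ends of that side equal $T$. The same holds for $g$. So the vertices equal to $T$ are among the following.
$$\begin{array}{c|ccc}
 & gT>T & gT=T & gT<T\\ \hline
fT>T & v_1,v_4,v_6 & v_3,v_4 & v_3\\
fT=T & v_6,v_7 & & v_2,v_3\\
fT<T & v_7 & v_7,v_0 & v_0,v_2,v_5
\end{array}$$
Each entry with two vertices is a single side. It remains to exclude two ties. If $v_4=v_6=T>v_1$, then $Ev_3<v_3<E'v_3$. If $v_0=v_2=T>v_5$, then $v_1>v_4$ and $v_7<v_2$, so $E'v_3<v_3<Ev_3$. Both contradict the claim.

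In each case we restore (c), on a short interval beyond $t$, by conjugating with a homeomorphism supported in $[T,\infty)$.

By (c), a chain of solutions with bounded $t$ has bounded $T$, so it has an upper bound obtained by continuity. Zorn's lemma therefore gives a chain with $t\to\infty$. Its union is a pair of homeomorphisms of $\BR$ satisfying \eqref{oct}, with no common fixed point in $[t_0,\infty)$. The set where a relation in \eqref{cusp} holds is invariant under the corresponding $F$. By (b) and the hypothesis, it contains $[v(t_0),\infty)$. The germs of $f$ and $g$ give the required homomorphism.
\end{proof}

The next lemma supplies case (2) of Lemma \ref{extend}. Its last step is an infinite repetition argument of the kind used in \cite{Gab}.

\begin{lemma}\label{quadrant}
If $s_1,s_2>m+1$, then $\Gamma(s_1,s_2)$ has a non-trivial homomorphism to $\CG$.
\end{lemma}

\begin{proof}
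We construct flows $a^t,b^t$ on $\BR$ without fixed points such that
$$a^{s_1+1}=b^{s_2+1}=(ab)^{m+1}=\zeta$$
and $a(x)=b(x)$ for some $x$. With $f=ab$ and $g=b^{1/q_2}$ we then have $A=a$, $A'=a^{s_1}$, $E'=1$ and $E=b^{-2}ab$, so Lemma \ref{extend}(2) applies.

Let $\zeta$ be a translation, and divide a fundamental domain into consecutive intervals
$$I_0,D_1,I_1,\dots,D_{2m},I_{2m},C.$$
The flows will be the translations for two $\zeta$-invariant length measures, with the following masses.
$$\begin{array}{c|cccccc}
 & I_0 & I_i\ (0<i<2m) & I_{2m} & D_{\rm odd} & D_{\rm even} & C\\ \hline
a & \epsilon & \epsilon & 1 & 1-\epsilon & \delta_1 & 1\\
b & 1 & \epsilon & \epsilon & \delta_2 & 1-\epsilon & 1
\end{array}$$
Here $\epsilon>0$ is small and $\delta_i=(s_i-m-1)/m-\epsilon$. The total masses are $s_1+1$ and $s_2+1$, and $a=b$ at the left end of $C$. Put $J_i=D_i\cup I_i\cup D_{i+1}$, with $D_0$ and $D_{2m+1}$ empty. Then
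\begin{gather*}
I_0\xrightarrow{a}I_1\xrightarrow{b}I_2\xrightarrow{a}\cdots\xrightarrow{b}I_{2m}\xrightarrow{a}C\xrightarrow{b}\zeta I_0,\\
J_0\xrightarrow{b}J_1\xrightarrow{a}J_2\xrightarrow{b}\cdots\xrightarrow{a}J_{2m}\xrightarrow{b}C\xrightarrow{a}\zeta J_0 .
\end{gather*}
Since $J_0\cup I_1$ is a fundamental domain for $ab$, it suffices that both composites equal $\zeta$.

Take the two measures proportional on every interval except $C$ and $I_1$. On these two, let the change from the $a$-coordinate to the $b$-coordinate, rescaled to $[0,1]$, be $\chi$ and $\chi^{-1}$ respectively. The first composite is then $\zeta$. The second is $\zeta$ exactly when
$$\chi=R\circ\hat\chi\circ R'.$$
Here $R'$ is the coordinate change on $J_0$, $R$ is the composite of those on $J_2,\dots,J_{2m}$, and $\hat\chi$ is the one on $J_1$. The map $\hat\chi$ is a copy of $\chi$ scaled by $\epsilon$ on $I_1$, and is affine on $D_1$ and $D_2$.

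The maps $R$ and $R'^{-1}$ do not involve $\chi$, and their Lipschitz constants stay bounded as $\epsilon\to0$. So for small $\epsilon$ there are increasing contractions $\phi,\phi'$ of $[0,1]$ into its interior such that the equation says the following: $\chi$ is a prescribed homeomorphism from $[0,1]\setminus\phi[0,1]$ onto $[0,1]\setminus\phi'[0,1]$, and $\chi\phi=\phi'\chi$. This defines $\chi$ successively on the sets $\phi^j([0,1]\setminus\phi[0,1])$. It extends to a homeomorphism sending the fixed point of $\phi$ to that of $\phi'$.
\end{proof}

\section{Orders from pseudo-Anosov flows}

Let $M$ be the mapping torus of a pseudo-Anosov map of an oriented punctured surface, with all singularities at punctures. Assume that on the $i$th cusp the stable prongs trace out a single closed curve $d_i$, and complete it to a basis $(e_i,d_i)$. Call a homomorphism $\eta:H_1(M)\to\frac12\BZ$ \emph{admissible} if it is integral exactly on the loops which preserve the co-orientation of the stable foliation. The loops $d_i$ preserve it and the loops $e_i$ reverse it.

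\begin{proposition}\label{tree}
Let $Z$ be the filling of $M$ which imposes $d_i=e_i^{t_i}$, where $t_i\in\BQ\setminus\{0\}$. Suppose that some admissible $\eta$ satisfies
\begin{equation}\label{box}
\left|\eta(d_i)/t_i-\eta(e_i)\right|<1/2\qquad\text{for all } i.
\end{equation}
Then $\pi_1(Z)$ acts on $\BR$ so that the cores of the fillings have no fixed points. A loop in $\ker\eta$ which is transverse to the stable foliation has a fixed point.
\end{proposition}

\begin{proof}
Let $\gamma_i$ be the filling curve and $\Delta_i$ its geometric intersection number with $d_i$. By \eqref{box}, $\eta(d_i)\ne0$ and $|2\eta(\gamma_i)|<\Delta_i$. Since $2\eta(\gamma_i)\equiv\Delta_i\pmod2$, we have $\Delta_i\ge2$. So the suspension flow gives a pseudo-Anosov flow on $Z$ in which the $i$th core has $\Delta_i$ prongs \cite{Fr}.

Take the leaf space of the stable foliation in $\tilde Z$, and adjoin a point for each maximal family of leaves which are non-separated on a common side. Call these points, and the leaves through lifted cores, \emph{vertices}. We use the following standard facts; see \cite{Fe, CD}. Finitely many vertices span a finite tree, whose nodes are vertices and whose edges are transverse arcs. At a core leaf the directions are $\Delta_i$ cyclically ordered wedges, transverse arcs pass between adjacent wedges, and the stabilizer is generated by the core. At an adjoined point, transverse arcs pass between one distinguished direction and the others, and the others have an invariant linear order.

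The class $2\eta$ defines a principal $\BZ$-bundle over $M$ whose reduction modulo $2$ is the bundle of co-orientations. Pull it back to the complement of the cores in $\tilde Z$. Each transverse arc $J$ in the leaf space then carries a $\BZ$-torsor $\BZ_J$, whose elements point alternately in the two directions along $J$. (If $\Delta_i=2$, the two ways of passing a core agree because $\eta(\gamma_i)=0$.) The \emph{marks} of a direction at a vertex $v$ are the elements of its torsor which point away from $v$. Let $\Lambda_v$ be the disjoint union of the marks of all directions at $v$.

We order the sets $\Lambda_v$ equivariantly so that
\begin{itemize}
\item the marks of each direction are unbounded in both directions, and
\item if a transverse arc $J$ passes through $v$, the marks of its two directions are ordered as in $\BZ_J$.
\end{itemize}
At an adjoined point, identify all torsors with that of the distinguished direction, and break ties by the linear order of the other directions. At a core leaf, transport around the core labels the marks by pairs $(j,z)\in\BZ^2$ with $z\equiv j\pmod 2$, where $j$ is the wedge. With a suitable orientation of $\gamma_i$, the pair $(j,z)$ is identified with $(j+\Delta_i,z+2\eta(\gamma_i))$. Order the marks by the height
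$$z-2j\eta(\gamma_i)/\Delta_i .$$
Since $|2\eta(\gamma_i)|<\Delta_i$, the marks of adjacent wedges alternate strictly, as required. The core translates heights by a non-zero amount, because $\eta(d_i)\ne0$. So it permutes the level sets freely, and ties can be broken invariantly.

Now insert a new point immediately before each mark at each core leaf, and let $\Omega$ be the set of all new points. Consider a finite tree as above and an edge $J$ with ends $v,v'$. The marks of $J$ at $v$ and at $v'$ are the two parity classes of $\BZ_J$. Merge the ordered sets at $v$ and $v'$ as follows. Delete the marks of $J$, and place the block of either set which lay between the marks $z-1$ and $z+1$ at position $z$. Seen from either end, this substitutes blocks from the other end for the marks of $J$. Hence merges along different edges commute, and merging along all edges orders the points of $\Omega$ at the nodes of the tree.

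Enlarging the tree does not change the order of these points. Adding an edge only substitutes blocks for unused marks, and subdividing an edge has no effect by the second property of $\Lambda_v$. We obtain a $\pi_1(Z)$-invariant linear order on the countable set $\Omega$, and hence an action on the completion $\BR$ of the lexicographic product $\Omega\times\BQ$.

The points of $\Omega$ at any one core leaf are unbounded in both directions, so the core has no fixed point. A transverse loop in $\ker\eta$ translates a transverse line in the leaf space and fixes each element of its torsor. The orbit of a point at a core leaf on this line therefore stays within a bounded range of positions of that torsor. So the orbit is bounded, and the loop has a fixed point.
\end{proof}

We apply this to two flows associated with $C(2m+1,2n+1)$. The \emph{crossing circles} are the circles around the two twist regions, with longitudes $X$ and $Y$. We write homology additively, so that $X=a+b$ and $Y=b-a$, and we name each cusp after its curve $e_i$.

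\begin{lemma}\label{pillow}
Let $s_1\in\BZ$, and let $M$ be the exterior of $K_2$ and the crossing circles after surgery on $K_1$. If $|s_1|\le1$, then $M$ is a graph manifold. If $|s_1|\ge2$ and $\ve$ is the sign of $s_1$, then $M$ is a mapping torus as above, $H_1(M)$ has basis $a,b,d_X$, and
$$d_Y=d_X-(s_1-\ve)a,\qquad d_b=d_X+d_Y+2\ve b.$$
The loop $a$ is transverse to the stable foliation. The filling with group $\Gamma(s_1,s_2)$ has
$$t_X=m+\tfrac{1-\ve}2,\qquad t_Y=-n-\tfrac{1+\ve}2,\qquad t_b=s_2+\ve .$$
\end{lemma}

\begin{proof}
Drilling the crossing circles replaces $X^m$ by a generator $\tau$ commuting with $X$, and removes the relation $E^n=E'^{\,n+1}$. The relation $A'=a^{s_1}$ gives $\beta=\tau a^{-s_1}X\tau$, so
$$\pi_1(M)=\la X,b,\tau\mid[\tau,X],\,[b,\beta]\ra,\qquad a=Xb^{-1}.$$
Put $b_1=\tau b\tau^{-1}$. This group is the mapping torus of the automorphism
$$X\mapsto X,\qquad b_1\mapsto b,\qquad b\mapsto a^{-s_1}Xb_1X^{-1}a^{s_1}$$
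of the group of a sphere with four punctures, whose boundary loops satisfy $YXb_1^{-1}b^{-1}=1$.

View the sphere as the square pillowcase. For $s_1=0$ the monodromy is the quarter turn, which has order two, and $\tau^2X=EE'=\beta$ is the Seifert fiber. In general the quarter turn is composed with the $s_1$th power of a Dehn twist along $a$. So the monodromy is linear with trace $\pm2s_1$. It is reducible for $|s_1|=1$. For $|s_1|\ge2$ it is pseudo-Anosov with one prong at each puncture, and $a$ is a closed geodesic transverse to the stable foliation.

Deform the twisting parameter continuously from $0$ to $s_1\ne0$. The rotation number on tangent directions changes by a quarter turn, with sign determined by $\ve$, and it is constant once the parameter reaches $\ve$. Over two periods this is one loop around each puncture, since the cone angles are $\pi$. Hence
$$2d_X=(2\tau+X)\pm X,\qquad 2d_Y=(E+E')\pm Y,\qquad d_b=\beta\mp b .$$
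For $s_1=1$ we have $E=b^{-1}\tau b$, so $\tau$ and $E$ bound the annulus swept out by the invariant arc from $X$ to $Y$. This fixes the sign: $(d_X,d_Y,d_b)$ is $(\tau,E,\beta+b)$ for $\ve=1$, and $(\tau+X,E',\beta-b)$ for $\ve=-1$. The stated formulas follow, since the filling imposes $\tau=mX$, $E'=-nY$ and $\beta=s_2b$.
\end{proof}

\begin{lemma}\label{braid}
Let $m,n\ge1$. After two closed curves are removed, the exterior of $C(2m+1,2n+1)$ is a mapping torus as above, with cusps $X,Y,b,\alpha$. Its first homology has basis $a,b,d_X,d_Y$, and
$$d_\alpha=a,\qquad\alpha=d_X-d_Y-b,\qquad d_b=\beta=d_X+d_Y-a .$$
For $s_1\neq0$ the filling with group $\Gamma(s_1,s_2)$ has $t_X=m+1$, $t_Y=-n-1$, $t_b=s_2$ and $t_\alpha=1/s_1$.
\end{lemma}

\begin{proof}
The component $K_2$ is the closure, with axis $K_1$, of the braid
$$\sigma_1\cdots\sigma_m\sigma_{m+1}^{-1}\cdots\sigma_{m+n}^{-1}$$
studied by Hironaka and Kin \cite{HK}. Each of its two spirals unwinds to one twist region.

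First let $m=n=1$. The braid $\sigma_1\sigma_2^{-1}$ is a linear Anosov map of the pillowcase, with one prong at each puncture and at the boundary. It is conjugate to its mirror image, so the prongs trace out the meridian of $K_1$ and the canonical longitude of $K_2$. There are two further fixed points, the centers of the half twists, whose prongs turn by $\pi$ and $-\pi$. Remove their orbits, and let $x,x'$ be their meridians. The orbits are unknotted and unlinked, with canonical longitudes $X=a+b$ and $-Y=a-b$. With $\nu=m+n+1$ we therefore have
\begin{align*}
d_X&=(m+1)X+x,& d_Y&=-(n+1)Y-x',\\
\alpha&=\nu b+x+x'+(m-n)a,& \beta&=\nu a+x-x'+(m-n)b,
\end{align*}
together with $d_\alpha=a$ and $d_b=\beta$.

Each of the two orbits bounds a disk meeting $K_1$ and $K_2$ once. A Rolfsen twist along the first disk adds a strand to the first spiral. It replaces $m$ by $m+1$ and $x$ by $x-X$, and it preserves the displayed formulas. The second disk changes $n$ in the same way. So the formulas hold for all $m,n\ge1$, and the lemma follows.
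\end{proof}

\section{Proof of Theorem \ref{main}}

We first state the classification of Santoro and Zhou in our notation. Up to mirror image, $C(2m+1,2n+1)$ is their $L_{m,-n-1}$ for $n\le-2$ and their $L'_{n+1,m}$ for $n\ge1$. Its two components can be interchanged by an isotopy.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{SZ}}]\label{SZ}
Let $Z$ be $(r_1,r_2)$-surgery on $C(2m+1,2n+1)$, where $m\ge1$ and $r_1,r_2\in\BQ$.
\begin{enumerate}
\item Let $n\le-2$. Then $Z$ is not an L-space if and only if $\max(s_1,s_2)>2$.
\item Let $n\ge1$. If $r_1r_2\le0$ then $Z$ is an L-space. If $r_2\le r_1<0$, put
$$u=-r_1,\qquad N=\lfloor1/u\rfloor+1,\qquad j=\lceil Nu\rceil-1 .$$
Then $Z$ is not an L-space if and only if
$$u>n+1\qquad\text{or}\qquad s_2>(m+n+1)N+1-j .$$
Positive slopes reduce to negative ones by mirroring, which exchanges $m$ and $n$.
\end{enumerate}
\end{theorem}

Part (2) is read off from the items of \cite[Theorem 1.4]{SZ} with negative first slope. The pair $(0,0)$ gives an L-space because the L-space slopes on one component form an interval \cite{RR}.

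The choice of mirror image causes no ambiguity. The opposite choice would replace the set $\mathcal N$ of non-L-space slopes in Theorem \ref{SZ} by $-\mathcal N$. The proof below shows directly that the points of $\mathcal N$ with non-integral coordinates are not L-space slopes, and these points all lie in $-\mathcal N$ only if $\mathcal N=-\mathcal N$.

\medskip
Now let $Z$ be a rational homology sphere obtained by surgery on $C(k,l)$. Its Heegaard genus is at most two. If it is reducible, it is a connected sum of lens spaces by Haken's lemma. In that case, and in genus at most one, all three conditions of Theorem \ref{main} fail. Otherwise (2) implies (3) by Li's theorem for irreducible manifolds of genus two \cite{Li}, and (3) implies (1) by \cite{OS, Bo, KR}.

It remains to show that (1) implies (2). It suffices to find a non-trivial homomorphism from $\pi_1(Z)$ to $\CG$ or to $\mathrm{Homeo}_+(\BR)$. Indeed, $\pi_1(Z)$ is then not generated by torsion, so $Z$ is irreducible, and $\pi_1(Z)$ is left orderable by \cite[Theorem 1.1]{BRW}. We may also discard graph manifolds \cite{BC, HRRW}. So we assume that $C(k,l)$ is hyperbolic and that no slope is $\infty$.

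\medskip
We first consider knots, and show that every slope $r$ is left orderable. For $r=0$ this follows from \cite{BRW}, as the manifold is prime with positive first Betti number. The figure eight knot is covered by \cite{Zu}. Up to mirror image, every other knot is $C(k,2n)$ with $k\ge3$ and $n\neq0$. Lemma \ref{knots} applies unless $k=3$, $n\le-2$ and $r>4n$. In that case $r$ lies in the interval $(4n,4)$ of \cite{KTT} or in the interval $(3+2n,\infty)$ of \cite{Tr2}.

\medskip
Next we consider $C(2m+1,2n+1)$ with $m\ge1$ and $n\le-2$. By Theorem \ref{SZ} we may assume $s_2>2$. Apply Lemma \ref{pillow} with $-2$ in place of $s_1$, and take
$$\eta(a)=0,\qquad\eta(b)=\tfrac12,\qquad\eta(d_X)=1 .$$
This is admissible, and at all three cusps $\eta(e_i)=\frac12$ and $\eta(d_i)=1$. The numbers $t_i$ are $m+1$, $-n$ and $s_2-1$. They all exceed $1$, so \eqref{box} holds. By Proposition \ref{tree}, $\Gamma(-2,s_2)$ acts on $\BR$ so that $Y$ has no fixed point and $a$ has one. Thus $E$ has no fixed point, while $A$ and $A'=A^{-2}$ have a common one. Lemma \ref{extend}(1) now gives a non-trivial homomorphism $\Gamma(s_1,s_2)\to\CG$ for every $s_1\in\BQ$.

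\medskip
Lastly we consider $m,n\ge1$. We may assume $r_2\le r_1<0$, and we use the notation of Theorem \ref{SZ}(2). Note that $s_1=u+m-n$. If $u>n+1$, then $s_2\ge s_1>m+1$ and Lemma \ref{quadrant} applies. So suppose $u\le n+1$. Then
\begin{equation}\label{range}
1\le j\le n,\qquad j<Nu\le j+1,\qquad s_2>S:=(m+n+1)N+1-j .
\end{equation}
Moreover $Nu=j+1$ exactly when $u$ is an integer, and in that case $j\le u$.

For either flow of Section 3, we will choose an admissible $\eta$ with
\begin{equation}\label{eta}
\eta(a)=N,\qquad\eta(b)=\tfrac12,\qquad\eta(d_X)=t_XN+1,\qquad\eta(d_Y)=|t_Y|N-j .
\end{equation}
Then $\eta(X)=N+\frac12$ and $\eta(Y)=\frac12-N$. So \eqref{box} holds at the cusps $X$ and $Y$ provided that $t_X\ge2$ and $j<|t_Y|$.

Suppose $u\notin\BZ$. Use Lemma \ref{braid}, where \eqref{eta} defines an admissible $\eta$. We have $t_X=m+1$ and $|t_Y|=n+1$. At the cusp $b$ we have $\eta(d_b)=S$ and $0<S/s_2<1$. At the cusp $\alpha$,
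$$\eta(d_\alpha)/t_\alpha-\eta(\alpha)=Ns_1-\big((m-n)N+j+\tfrac12\big)=Nu-j-\tfrac12 ,$$
which has absolute value less than $\frac12$. So Proposition \ref{tree} applies.

Suppose $u\in\BZ$, so that $s_1\in\BZ$. If $|s_1|\le1$, then $Z$ is a graph manifold by Lemma \ref{pillow}. Otherwise use the flow of that lemma. The first three equations of \eqref{eta} define an admissible $\eta$, and the fourth follows from $Nu=j+1$. Since $t_X+|t_Y|=m+n+1$, we get $\eta(d_b)=S+\ve$, and $0<(S+\ve)/(s_2+\ve)<1$ by \eqref{range}. If $\ve=-1$, then $t_X=m+1$ and $j\le u\le n-3<|t_Y|$. If $\ve=1$, then $t_X=m$ and $j<n+1=|t_Y|$. So Proposition \ref{tree} applies unless $\ve=m=1$.

In this last case $s_1=2$, since $s_1\le m+1$. Filling the cusp $X$ of $M$ sets $\tau=X$ and gives a manifold with group $\la a,b\mid[b,aba^{-1}ba]\ra$. With $b'=aba^{-1}$ and $z=b'ba$, this group is
$$\la b,b',z\mid bb'b=b'bb',\ [b,z]\ra ,$$
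the group of the connected sum of a trefoil and a Hopf link. So this manifold, and hence $Z$, is a graph manifold. This completes the proof of Theorem \ref{main}. \qed

\end{document}
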